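\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\sc A short existence proof for graphs\\ of prescribed weighted mean curvature}\\[1cm]
{\small\bf Abstract}\\[0.3cm]
\begin{minipage}{12cm}
{\small
We give a short proof of the theorem of Bergner and Dittrich on the Dirichlet
problem for graphs of prescribed weighted mean curvature. The global gradient
bound is obtained by subtracting the equation at two points where the solution
has the same gradient. This replaces the differential equation for the normal
and uses no third derivatives. It also shows that the hypothesis
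$\mathcal H^2\geq \tr(G)\,|\nabla\mathcal H|$ of the theorem can be omitted.}
\end{minipage}
\end{center}

\section*{Introduction}

Let $G\in C^1(\mathbb R^{n+1}\setminus\{0\},\mathbb R^{(n+1)\times(n+1)})$ be a
weight matrix. By this we mean that $G(p)$ is symmetric and satisfies
\begin{equation}\label{weight}
G(tp)=t^{-1}G(p)\;\;\mbox{for } t>0,\qquad G(p)p=0,\qquad
\langle G(p)y,y\rangle>0\;\;\mbox{for } 0\neq y\perp p .
\end{equation}
A hypersurface with unit normal $N$ and shape operator $S=-dN$ has the weighted
mean curvature $H_G:=\tr(G(N)S)$, where the trace is taken over the tangent
space. If $G$ is the Hessian of a $1$-homogeneous integrand $F$, this is the
$F$-mean curvature of Clarenz and von der Mosel \cite{CM}. General weights were
introduced by Bergner and Dittrich \cite{BD}. Writing
$$ a(\xi):=\big(G_{ij}(-\xi,1)\big)_{i,j=1}^n\quad\mbox{for }\xi\in\mathbb R^n,
\qquad Qu:=\tr\big(a(\nabla u)D^2u\big), $$
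we consider their Dirichlet problem for a graph of weighted mean curvature
$\mathcal H$,
\begin{equation}\label{DP}
Qu=\mathcal H(x,u)\quad\mbox{in }\Omega,\qquad u=g\quad\mbox{on }\partial\Omega .
\end{equation}

The main theorem of their paper, \cite[Theorem 5]{BD}, states that (\ref{DP})
is uniquely solvable. It assumes $\mathcal H_z\geq0$, a smallness condition on
$\mathcal H$, a curvature condition on $\partial\Omega$, and
\begin{equation}\label{extra}
\mathcal H^2\geq \tr(G(p))\,|\nabla\mathcal H|\quad\mbox{for all } p\in S^n .
\end{equation}
The longest part of the proof is the passage from a gradient bound on
$\partial\Omega$ to one in $\Omega$. A weighted Laplace--Beltrami operator, the
Ricci calculus and the Codazzi equations lead to a differential equation for
$N$. Together with a trace inequality, interior $C^3$-regularity and
(\ref{extra}), this gives a maximum principle for $|\nabla u|$.

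Other arguments are known in special cases. For the ordinary mean curvature,
Bergner \cite{B} obtains a gradient bound without (\ref{extra}) from the
Bernstein-type estimate \cite[Theorem 15.2]{GT}, which also rests on
differentiating the equation. For $\mathcal H\equiv0$ it suffices to compare $u$
with its translates, as in the classical work of Haar and Rad\'o. Chen, Lan and
Liu \cite{CLL} proceed in this way for $G=D^2F$.

We replace this part of the proof, for all weights, by the second derivative
test for the function $u(x)-u(y)-\omega(|x-y|)$, where $\omega$ is a logarithm.
Doubling the variables in this manner is due to Kruzhkov \cite{K} and to Ishii
and Lions \cite{IL}. For related uses in non-uniformly elliptic equations see
Barles \cite{Ba} and Byun and Kim \cite{BK}. The closest work is that of Andrews
and Clutterbuck \cite{AC}, who apply the method to anisotropic mean curvature
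flows with no term depending on $(x,u)$. What we add is the observation that the
ellipticity of $Q$, although it decays like $|\nabla u|^{-3}$, still absorbs
every Lipschitz right-hand side that is nondecreasing in $u$. Hence
(\ref{extra}) is not needed.

Section 1 contains this estimate. Sections 2 and 3 bound the height and the
slope at the boundary. The barriers there, hemispheres and multiples of the
distance function, are those of \cite{BD} and belong to the classical theory of
Serrin \cite{S}; we verify their properties in full. In Section 4 we deduce the
existence theorem. No result of \cite{BD} is used, and we quote only standard
facts from \cite{GT}, on which the original proof relies as well.

\section{The two-point estimate for graphs}

Let $\lambda>0$ be the minimum of $\langle G(p)y,y\rangle$ over all pairs of
orthogonal unit vectors $p,y$, and let $E$ denote the identity matrix. For
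$G=D^2F$ the following computation appears in \cite{AC}.

\begin{lemma}\label{ell}
For all $\xi\in\mathbb R^n$ we have $a(\xi)\geq\lambda(1+|\xi|^2)^{-3/2}E$.
\end{lemma}
\begin{proof}
Given $\eta\in\mathbb R^n$, put $p:=(-\xi,1)$ and let $y$ be the orthogonal
projection of $(\eta,0)$ onto $p^\perp$. By (\ref{weight}),
$$ \langle a(\xi)\eta,\eta\rangle=\langle G(p)y,y\rangle
\geq\frac{\lambda}{|p|}\Big(|\eta|^2-\frac{\langle\xi,\eta\rangle^2}{|p|^2}\Big)
\geq\frac{\lambda|\eta|^2}{|p|^3}, $$
which is the claim.
\end{proof}

\begin{theorem}[Global gradient estimate]\label{global}
Assumptions:
\begin{itemize}
\item[a)] Let $\Omega\subset\mathbb R^n$ be bounded and open, and let
$u\in C^2(\Omega)\cap C^0(\ol\Omega)$ satisfy $Qu=\mathcal H(x,u)$ and
$|u|\leq M$ in $\Omega$.
\item[b)] Let $\mathcal H(x,z)$ be nondecreasing in $z$, and for some $K>0$ let
$$ |\mathcal H(x,z)-\mathcal H(y,z)|\leq K|x-y|
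\quad\mbox{for } x,y\in\Omega,\ |z|\leq M . $$
\item[c)] For some $L\geq1$ let
\begin{equation}\label{bdry}
|u(x)-u(y)|\leq L|x-y|\quad\mbox{for } x\in\ol\Omega,\ y\in\partial\Omega .
\end{equation}
\end{itemize}
Then $|\nabla u|\leq L\exp\big(2M\sqrt{K/\lambda}\,\big)$ in $\Omega$.
\end{theorem}
\begin{proof}
Put $k:=\sqrt{K/\lambda}$, $C:=Le^{2kM}$ and $\omega(r):=k^{-1}\log(1+kCr)$.
For $r>0$ we have
\begin{equation}\label{omega}
\omega'=Ce^{-k\omega},\qquad \omega''=-k(\omega')^2,\qquad 1/\omega'>kr .
\end{equation}
Since $\omega(r)\leq Cr$, it is enough to show that
$$ Z(x,y):=u(x)-u(y)-\omega(|x-y|)\leq0\quad\mbox{on }\ol\Omega\times\ol\Omega . $$
Suppose that $Z$ attains a positive maximum at $(x,y)$. Then $u(x)>u(y)$ and
$r:=|x-y|>0$. We write $\nu:=(x-y)/r$ and $q:=\omega'(r)$.

\smallskip\noindent
1.) From $\omega(r)<2M$ and (\ref{omega}) we get $q>L\geq1$. As $\omega$ is
concave, $u(x)-u(y)>\omega(r)\geq qr>Lr$. By (\ref{bdry}), both points therefore
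lie in $\Omega$, and $\nabla Z=0$ gives
$$ \nabla u(x)=\nabla u(y)=q\nu . $$

\noindent
2.) Let $B:=D^2u(y)-D^2u(x)$. For each $\eta\in\mathbb R^n$ the functions
\begin{align*}
Z(x+\tau\eta,y+\tau\eta)&=u(x+\tau\eta)-u(y+\tau\eta)-\omega(r),\\
Z(x+\tau\nu,y-\tau\nu)&=u(x+\tau\nu)-u(y-\tau\nu)-\omega(r+2\tau)
\end{align*}
are maximal at $\tau=0$. The first shows that $B$ is positive semidefinite. The
second shows that $\langle B\nu,\nu\rangle\geq-4\omega''(r)=4kq^2$. Hence
$\tr B\geq4kq^2$.

\smallskip\noindent
3.) The equations at $x$ and at $y$ have the same coefficient matrix $a(q\nu)$.
Lemma \ref{ell} and $q\geq 1$ give $a(q\nu)\geq\frac{\lambda}{4q^3}E$. We
subtract the two equations and use b) together with $u(x)>u(y)$:
$$ Kr\geq\mathcal H(y,u(y))-\mathcal H(x,u(x))=\tr\big(a(q\nu)B\big)
\geq\frac{\lambda}{4q^3}\tr B\geq\frac{\lambda k}{q}>\lambda k^2r=Kr . $$
This is a contradiction.
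\end{proof}

\noindent{\it Remark:} The weight enters only through $\lambda$. No derivative
of $G$ occurs, so it makes no difference whether $G$ is a Hessian.

\section{Level sets and $C^0$-estimate}

One formula gives the weighted mean curvature of graphs, spheres and cylinders.

\begin{lemma}\label{level}
A level set of a $C^2$-function $f$ with $\nabla f\neq0$, oriented by
$N=\nabla f/|\nabla f|$, has the weighted mean curvature
$H_G=-\tr\big(G(\nabla f)D^2f\big)$.
\end{lemma}
\begin{proof}
In an orthonormal basis $e_1,\dots,e_n,N$ we have
$\langle Se_i,e_j\rangle=-\langle D^2f\,e_i,e_j\rangle/|\nabla f|$, and the last
row and column of $G(N)$ vanish. Now use $G(N)/|\nabla f|=G(\nabla f)$.
\end{proof}

Taking $f(x,z)=z-u(x)$, we see that $Qu$ is the weighted mean curvature of the
graph of $u$ for the upward normal. We use the usual comparison principle in the
following form.

\begin{lemma}\label{comp}
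Let $U\subset\mathbb R^n$ be bounded and open, and let
$u,v\in C^2(U)\cap C^0(\ol U)$. If $u\leq v$ on $\partial U$, and $Qu\geq Qv$
wherever $u>v$, then $u\leq v$ in $U$.
\end{lemma}
\begin{proof}
Put $w:=u-v$ and suppose that $V:=\{w>\ve\}$ is nonempty for some $\ve>0$. Its
closure is a compact subset of $U$. Since $a\in C^1$, we have
$$ 0\leq Qu-Qv=\tr\big(a(\nabla u)D^2w\big)+\langle b,\nabla w\rangle
\quad\mbox{in } V $$
with a bounded vector field $b$, and $a(\nabla u)$ is uniformly elliptic there.
By the weak maximum principle \cite[Theorem 3.1]{GT},
$w\leq\max_{\partial V}w=\ve$ in $V$, which is absurd.
\end{proof}

\begin{theorem}[$C^0$-estimate]\label{height}
Let $\Omega\subset B_R(0)$ be open, and let
$u\in C^2(\Omega)\cap C^0(\ol\Omega)$ satisfy $R|Qu|\leq\tr G(p)$ in $\Omega$
for all $p\in S^n$. Then $|u|\leq\max_{\partial\Omega}|u|+R$.
\end{theorem}
\begin{proof}
Put $m:=\max_{\partial\Omega}|u|$ and $h(x):=\sqrt{R^2-|x|^2}$. The graph of
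$\pm h$ lies in a level set of $f(X)=\pm\frac12|X|^2$, and on it $\nabla f=RN$
with the upward normal $N$. Lemma \ref{level} gives
$Q(\pm h)=\mp R^{-1}\tr G(N)$. Thus $Q(m+h)\leq Qu\leq Q(-m-h)$, and Lemma
\ref{comp} yields $|u|\leq m+h$.
\end{proof}

\section{Lipschitz estimate at the boundary}

Let $\Omega$ be a bounded $C^2$-domain and let $d$ be the signed distance to
$\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ it is of class
$C^2$ with $|\nabla d|=1$, see \cite[Section 14.6]{GT}. Following \cite{BD}, we
denote by $H_G^+$ and $H_G^-$ the weighted mean curvatures of
$\partial\Omega\times\mathbb R$ for the inner and the outer normal. Lemma
\ref{level} with $f(x,z)=\pm d(x)$ gives
\begin{equation}\label{cyl}
H_G^\pm=\mp\sum_{i,j=1}^nG_{ij}(\pm\nabla d,0)\,\partial_{ij}d
\quad\mbox{on }\partial\Omega .
\end{equation}
We verify (\ref{bdry}) simultaneously for all the problems
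\begin{equation}\label{family}
Qu=t\,\mathcal H(x,u)\quad\mbox{in }\Omega,\qquad
u=t\vp\quad\mbox{on }\partial\Omega,\qquad t\in[0,1].
\end{equation}

\begin{theorem}[Boundary estimate]\label{boundary}
Assumptions:
\begin{itemize}
\item[a)] Let $\Omega$ be a bounded $C^2$-domain, let
$\mathcal H\in C^0(\ol\Omega\times\mathbb R)$, and let
$\vp\in C^2(\mathbb R^n)$ have compact support.
\item[b)] For some $M>0$ let $H_G^-(x)<t\,\mathcal H(x,z)<H_G^+(x)$ whenever
$x\in\partial\Omega$, $|z|\leq M$ and $t\in[0,1]$.
\end{itemize}
Then there is a constant $L\geq1$, independent of $t$ and $u$, such that every
solution $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ of (\ref{family}) with
$|u|\leq M$ satisfies (\ref{bdry}).
\end{theorem}
\begin{proof}
For $s>0$ put $v_\pm:=t\vp\pm d/s$. Near $\partial\Omega$ the homogeneity of $G$
gives
$$ Qv_\pm=\sum_{i,j=1}^nG_{ij}(\mp\nabla d-st\nabla\vp,\,s)\,
(st\,\partial_{ij}\vp\pm\partial_{ij}d) . $$
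The right-hand side is continuous in $(x,s,t)$ up to $s=0$, because the argument
of $G$ never vanishes. For $s=0$ and $x\in\partial\Omega$ it equals
$H_G^\mp(x)$ by (\ref{cyl}). By b) and compactness there is thus some
$\mu\in(0,1)$ such that, in the strip $U:=\{0<d<\mu\}$,
$$ Qv_+(x)<t\,\mathcal H(x,z)<Qv_-(x)\quad\mbox{for }
0<s\leq\mu,\ |z|\leq M,\ t\in[0,1]. $$
Fix $s\in(0,\mu]$ with $\mu/s\geq M+\max|\vp|$. Then $v_-\leq u\leq v_+$ holds
on $\partial\Omega$ and wherever $d\geq\mu$. By Lemma \ref{comp} it also holds
in $U$. Hence $|u-t\vp|\leq d/s$ in $\ol\Omega$. Since $d(x)\leq|x-y|$ for
$y\in\partial\Omega$, we obtain (\ref{bdry}) with $L:=1/s+\max|\nabla\vp|$.
\end{proof}

\section{Solution of the Dirichlet problem}

As in \cite{BD}, we pass from estimates to existence by the Leray--Schauder
theorem \cite[Theorem 13.8]{GT}. We need the following case of it.

\begin{quote}
Let $0<\alpha<1$, let $\Omega$ be a bounded $C^{2+\alpha}$-domain and
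$\vp\in C^{2+\alpha}(\ol\Omega)$. Let the coefficient matrix
$a\in C^1(\mathbb R^n)$ of $Q$ be symmetric and positive definite, and let
$\mathcal H$ be of class $C^\alpha$ on bounded subsets of
$\ol\Omega\times\mathbb R$. If the set of all $C^{2+\alpha}(\ol\Omega)$-solutions
of the problems (\ref{family}) is bounded in $C^1(\ol\Omega)$, then the problem
with $t=1$ has a solution in $C^{2+\alpha}(\ol\Omega)$.
\end{quote}

\begin{theorem}\label{main}
Assumptions:
\begin{itemize}
\item[a)] Let $G$ be a weight matrix of class $C^1$. Let
$\Omega\subset B_R(0)$ be a $C^{2+\alpha}$-domain, $0<\alpha<1$, with
$H_G^-<0<H_G^+$ on $\partial\Omega$.
\item[b)] Let $\mathcal H=\mathcal H(x,z)$ be Lipschitz continuous on bounded
subsets of $\ol\Omega\times\mathbb R$ and nondecreasing in $z$.
\item[c)] Suppose that
\begin{align}
&R|\mathcal H(x,z)|\leq\tr G(p)
&&\mbox{for } x\in\ol\Omega,\ z\in\mathbb R,\ p\in S^n,\label{small}\\
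&H_G^-(x)<\mathcal H(x,z)<H_G^+(x)
&&\mbox{for } x\in\partial\Omega,\ z\in\mathbb R.\label{serrin}
\end{align}
\end{itemize}
Then problem (\ref{DP}) has exactly one solution
$u\in C^{2+\alpha}(\ol\Omega)$ for each $g\in C^{2+\alpha}(\partial\Omega)$.
\end{theorem}
\begin{proof}
1.) Two solutions $u,v$ satisfy $Qu\geq Qv$ wherever $u>v$, by the monotonicity
of $\mathcal H$. Lemma \ref{comp} gives $u\leq v$, and by symmetry $u=v$.

\smallskip\noindent
2.) Extend $g$ to a compactly supported $\vp\in C^{2+\alpha}(\mathbb R^n)$, see
\cite[Lemma 6.38]{GT}. Let $u\in C^{2+\alpha}(\ol\Omega)$ solve (\ref{family})
for some $t\in[0,1]$. By (\ref{small}) and Theorem \ref{height},
$|u|\leq M:=\max|g|+R$. For $x\in\partial\Omega$ the interval
$(H_G^-(x),H_G^+(x))$ contains $0$ and $\mathcal H(x,z)$, hence also
$t\mathcal H(x,z)$. So Theorem \ref{boundary} provides (\ref{bdry}). Let $K>0$
be a Lipschitz constant of $\mathcal H$ on $\ol\Omega\times[-M,M]$. It is also
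one of $t\mathcal H$, and Theorem \ref{global} gives
$$ |\nabla u|\leq L\exp\big(2M\sqrt{K/\lambda}\,\big)\quad\mbox{in }\Omega . $$
None of these constants depends on $t$ or $u$. The Leray--Schauder theorem now
yields a solution of (\ref{DP}).
\end{proof}

\noindent{\it Remarks:}
\begin{itemize}
\item[1.)] Theorem 5 of \cite{BD} is the special case in which $G$ and
$\mathcal H$ are of class $C^{1+\alpha}$ and (\ref{extra}) holds in addition.
Theorem \ref{main} is more general even for smooth data. If $\Omega$ is as in a)
and contains the origin, then $\mathcal H=\ve x_1$ satisfies b) and c) for small
$\ve>0$, but violates (\ref{extra}) at $x=0$.
\item[2.)] Omitting (\ref{extra}) also removes a difficulty from the last step.
For $t\mathcal H$ with $t>0$, this condition reads
$t\mathcal H^2\geq\tr(G(p))|\nabla\mathcal H|$, which fails for small $t$ unless
$\mathcal H$ is constant. Applying the gradient maximum principle along the
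family (\ref{family}), as is done in \cite{BD}, therefore requires a further
argument. The hypotheses of Theorem \ref{global} on $\mathcal H$ pass to
$t\mathcal H$ unchanged.
\end{itemize}

\end{document}
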